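\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Minimal expansive actions on the Menger curve\\ and other Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\example{\refstepcounter{theorem}\paragraph{Example \thetheorem}}
\def\proof{\paragraph{Proof}}
\def\defin{\paragraph{Definition}}
\def\done{\hfill$\Box$\medskip}
\begin{document}
\maketitle

\section{Introduction}
A continuous action of a group $\G$ on a compact metric space $X$ is called
{\it minimal} if all its orbits are dense. It is called {\it expansive} if, for
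some $\e>0$, every pair of distinct points is moved at least $\e$ apart by some
element of $\G$. A {\it continuum} is a non-empty compact connected metric
space, and a {\it Peano continuum} is a locally connected one.

For a single homeomorphism, minimality and expansiveness together exclude
non-trivial connected sets. Bowen \cite{Bo} showed that hyperbolic minimal sets
are zero-dimensional, and Ma\~n\'e \cite{Ma2} proved this for the phase space of
every minimal expansive homeomorphism (cf.\ \cite{Kato}, \cite{Ar} and
\cite{AR} for extensions and another proof). In the same paper Ma\~n\'e showed
that expansive homeomorphisms exist only on finite-dimensional compacta.

Expansive $\Z^2$-actions on infinite-dimensional spaces do exist
(cf.\ \cite{SZ}). Meyerovitch and Tsukamoto \cite{MT} found that the
finite-dimensionality theorem nevertheless extends to $\Z^k$ when it is phrased
in terms of mean dimension. They also constructed minimal expansive
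$\Z^2$-actions whose cyclic subactions have positive mean dimension, and they
asked whether the theorem on minimal homeomorphisms has any reasonable
generalization to $\Z^k$ (\cite{MT}, Problem 1.17). Their examples are
infinite-dimensional. One could still hope that the phase space of a minimal
expansive $\Z^k$-action is never a non-degenerate Peano continuum, at least when
it is finite-dimensional, or one-dimensional.

\medskip
Here we show that all these weakenings of Ma\~n\'e's theorem fail for $k=2$.
Section 2 contains the topological tools. In Section 3 we turn an expansive
action with dense finite orbits into a minimal one by adding one generator,
without losing local connectedness or changing the dimension. A space has the
{\it disjoint arcs property} if any two paths in it can be uniformly
approximated by paths with disjoint images.

\medskip\noindent
{\bf Theorem A.} {\it Let a group $\G$ act faithfully and expansively on a
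non-degenerate Peano continuum $Y$, and suppose that the points with finite
orbit are dense. Then $\G\times\Z$ acts freely and expansively on a Peano
continuum $X$ in such a way that the factor $\Z$ already acts minimally.
Moreover $\dim X=\dim Y$, and $X$ has the disjoint arcs property.}

\medskip
Toral automorphisms supply such a $Y$ in each finite dimension from two on. In
Section 4 we construct a one-dimensional $Y$ and deduce our main result.

\medskip\noindent
{\bf Theorem B.} {\it The Menger curve admits a free minimal expansive
$\Z^2$-action. For every $n\ge1$ there is such an action on an $n$-dimensional
Peano continuum.}

\medskip
It follows that a finitely generated nilpotent group acts minimally and
expansively on the Menger curve exactly when it is not virtually cyclic.
Section 5 records, as a short application of smooth ergodic theory, that
minimality is excluded when expansiveness is visible in the derivative.

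\medskip\noindent
{\bf Theorem C.} {\it Let an abelian group act by $C^2$ diffeomorphisms on a
closed manifold of positive dimension, so that every non-zero tangent vector has
an unbounded orbit. Then the action is expansive and has a finite orbit.}

\rem
The problem in \cite{MT} is open-ended. Theorem B answers it negatively for the
topological conclusions listed above. We do not decide whether $\Z^k$ can act
minimally and expansively by homeomorphisms on a closed manifold of positive
dimension.

\section{Preliminaries}
We use three classical facts.

\smallskip\noindent
(P1) A continuum is Peano if and only if, for each $\e>0$, it is a finite union
of continua of diameter less than $\e$. Equivalently, for each $\e>0$, any two
sufficiently close points lie in a continuum of diameter less than $\e$.
Connected open subsets of a Peano continuum are path connected
(\cite{Na}, Chapter VIII).

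\smallskip\noindent
(P2) A compact metric space has dimension at most $n$ if it is a countable union
of compacta of dimension at most $n$. The same holds if it has continuous maps
with arbitrarily small fibres into such compacta (\cite{En}, Chapter 1).

\smallskip\noindent
(P3) A one-dimensional Peano continuum with the disjoint arcs property is
homeomorphic to the Menger curve (\cite{Be}, cf.\ \cite{An}).

\defin
Let $Z'$ be a closed subset of a compact metric space $Z$. A map $r:Z\to Z'$,
not necessarily continuous, is an {\it $\e$-rounding} if it moves no point by
more than $\e$ and has the following property. For every continuum $K\subset Z$
there is a continuum in $Z'$ which contains $r(K)$ and lies in the closed
$\e$-neighborhood of $K$. We call $Z'$ an {\it $\e$-core} of $Z$ if some
$\e$-rounding into $Z'$ fixes $Z'$ pointwise.

\medskip
An $\e$-rounding followed by an $\e'$-rounding is an $(\e+\e')$-rounding.

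\begin{lemma}\label{limit}
Let $Z_1\supset Z_2\supset\cdots$ be Peano continua such that $Z_{k+1}$ is an
$\e_k$-core of $Z_k$, where $\eta_k=\sum_{l\ge k}\e_l<\infty$. Put
$X=\bigcap Z_k$.

\smallskip\noindent
a) $X$ is a Peano continuum.\\
b) Suppose each $Z_k$ has $1/k$-roundings into two closed subsets
$Z_k^0,Z_k^1$ whose distance $\delta_k$ exceeds $2\eta_k$. Then $X$ has the
disjoint arcs property.
\end{lemma}
\proof
a) Let $r_l:Z_l\to Z_{l+1}$ be the given roundings. The maps
$r_l\circ\cdots\circ r_k$ converge to a map $r:Z_k\to X$ which fixes $X$ and
moves points by at most $\eta_k$. If $K\subset Z_k$ is a continuum, its image
under $r_l\circ\cdots\circ r_k$ lies in a continuum $K_l\subset Z_{l+1}$ within
$\eta_k$ of $K$. A Hausdorff limit point of the $K_l$ is a continuum in $X$
containing $r(K)$. So $X$ is an $\eta_k$-core of $Z_k$.

Taking $K=Z_k$ shows that $X$ is connected. Given $\e>0$, fix $k$ with
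$\eta_k<\e$. Sufficiently close points of $X$ lie in a continuum of diameter
less than $\e$ in $Z_k$, and hence in one of diameter less than $3\e$ in $X$.
Now apply (P1).

b) Let $g_0,g_1$ be paths in $X$ and let $\e>0$. Fix $k$ with $1/k+\eta_k<\e$,
and let $r^s$ be the rounding into $Z_k^s$. Cut $g_s$ into pieces of diameter
less than $\e$. For each piece $K$, the set $rr^s(K)$ lies in a continuum
$K'\subset X$ within $\e$ of $K$ and within $\eta_k$ of $Z_k^s$. By (P1) the
images of the two ends of the piece are joined by a path in $X$ in any
neighborhood of $K'$. Concatenating these, we obtain a path within $3\e$ of
$g_s$ whose points are at distance less than $\delta_k/2$ from $Z_k^s$. The two
paths so obtained are disjoint.
\done

\section{Minimal actions on Peano continua}
In this section $\G$ and $Y$ are as in Theorem A, and the metric $d$ on $Y$ has
diameter $1$. We give $\Omega=Y^{\Z}$ the metric
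$\sup_i2^{-|i|}d(x_i,y_i)$. The group $\G$ acts on $\Omega$ coordinatewise and
commutes with the shift $\sigma$. The resulting action of $\G\times\Z$ is
expansive.

As in the block constructions of \cite{LW} and \cite{MT}, minimality will be
forced by making longer and longer words occur with bounded gaps. To keep the
limit locally connected we let the positions of these words vary, and we show
that they can be rearranged by changing one coordinate at a time.

Elements of $\Z$ are called sites. The length of an interval $I\subset\Z$ is its
number of sites, and $I^C=I+[-C,C]$. The letter $E$ stands for an interval
$[-m,m]$. Points which agree on $E$ are within $2^{-m}$ of each other.

\subsection{Flexible sets}
Let $Z\subset\Omega$ and $x\in Z$. A site $i$ is {\it free} for $x$ in $Z$ if $Z$
contains every point which agrees with $x$ off $i$. A {\it move} in $Z$ is a
change of the coordinate at a free site. A move can be carried out along a path
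in $Z$. So can an infinite sequence of moves which uses each site finitely
often.

\defin
A non-empty closed $\G\times\Z$-invariant set $Z\subset\Omega$ is {\it flexible}
if the following hold for some integer $C\ge1$ and some finite $\G$-invariant
set $F\subset Y$.
\begin{itemize}
\item[(F1)] If $x\in\Omega$ agrees on each interval of length $C$ with some point
of $Z$, then $x\in Z$.
\item[(F2)] If $x\in Z$, and $y_i=x_i$ whenever $x_i\in F$, then $y\in Z$.
\item[(F3)] For $x,y\in Z$ and $a\in\Z$, some point of $Z$ agrees with $x$ on
$(-\infty,a]$ and with $y$ on $[a+C,\infty)$.
\item[(F4)] If $x,y\in Z$ agree outside a finite interval $I$, then finitely many
moves in $Z$, at sites of $I^C$, lead from $x$ to $y$.
\end{itemize}
The whole space $\Omega$ is flexible. Both $C$ and $F$ may always be enlarged.

Let $Z$ be flexible and let $x,y\in Z$ agree on $(-\infty,a]$. For $t\ge a$
choose $z^t\in Z$ equal to $y$ on $(-\infty,t]$ and to $x$ on $[t+C,\infty)$,
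with $z^a=x$. By (F4) we can pass from $z^t$ to $z^{t+1}$ by moves in
$$J_t=[t-C+1,\,t+2C].$$
These moves form a path from $x$ to $y$, which we call a {\it sweep}. Each of its
points agrees with $y$ to the left of some $J_t$ and with $x$ to the right of it.
If $x$ and $y$ also agree on $[b,\infty)$ with $b>a$, we take $z^b=y$ and stop
there. Sweeps to the left are defined in the same way.

\begin{lemma}\label{path}
Let $Z$ be flexible.

\smallskip\noindent
a) If $x,y\in Z$ agree on $E^C$, they are joined by a path made of moves in $Z$
at sites outside $E$. For each point $z$ of this path, all but $3C$ sites are
covered by at most three intervals, on each of which $z$ agrees with $x$ or with
$y$. If $x=y$ on $[m+2C,\infty)$, the path is constant on $[m+4C,\infty)$.\\
b) $Z$ is a Peano continuum.\\
c) If $Z$ is not a singleton, the site $0$ is free for some point of $Z$.
\end{lemma}
\proof
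a) Let $w$ agree with $x$ on $(-\infty,0]$ and with $y$ on $[0,\infty)$. Then
$w\in Z$ by (F1). Sweep from $x$ to $w$ with $a=m+C$, and then sweep to the left
from $w$ to $y$.

b) By (F3), any two points are joined by two sweeps. Now suppose $x_i$ and $y_i$
are close for all $i\in E^C$, and in particular closer than any two distinct
points of $F$. If $x_i\ne y_i$, one of them lies outside $F$, and we slide that
one to the other along a short path in $Y$. By (F2) we remain in $Z$. The
resulting points agree on $E^C$, so a) applies. Since $m$ is arbitrary, nearby
points of $Z$ are joined by short paths.

c) Choose $x,y\in Z$ with $x_0\ne y_0$. Two applications of (F3) give a point
which equals $y$ at $0$ and equals $x$ outside a finite interval. By (F4) some
move exists, and we shift it to the site $0$.
\done

\begin{lemma}\label{fibre}
Let $Q\subset Z'\subset Z$ be closed sets. Suppose that any two points of $Q$
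which agree on $E^C$ are joined by a path in $Z'$ which is constant on $E$. Then
every map $r:Z\to Q$ which preserves the coordinates in $E^C$ is a
$2^{-m}$-rounding into $Z'$.
\end{lemma}
\proof
Let $K\subset Z$ be a continuum. Let $N$ consist of the points of $Z'$ which
agree on $E$ with a point of $K$. Let $Q_K\subset N$ consist of the points of $Q$
which agree on $E^C$ with a point of $K$. Both sets are compact, and it is
enough to show that $Q_K$ lies in one component of $N$.

If not, $N$ is the disjoint union of two compact sets $N_1,N_2$ which both meet
$Q_K$. By hypothesis the projections of $Q_K\cap N_1$ and $Q_K\cap N_2$ to the
coordinates in $E^C$ are disjoint. Their union is the projection of $K$, which is
connected. This is impossible.
\done

\begin{corollary}\label{two}
A flexible set $Z$ which is not a singleton has, for each $\e>0$, $\e$-roundings
into two disjoint closed subsets.
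\end{corollary}
\proof
Take $2^{-m}\le\e$ and $n=m+4C$, and choose $z^0,z^1\in Z$ with $z^0_n\ne z^1_n$.
For $s=0,1$ put
$$Z^s=\{x\in Z\mid x_n=z^s_n\},\qquad
Q^s=\{x\in Z\mid x=z^s\mbox{ on }[m+2C,\infty)\}.$$
By (F3) there is a map $Z\to Q^s$ preserving the coordinates in $E^C$. It is an
$\e$-rounding into $Z^s$ by Lemmas \ref{path} and \ref{fibre}.
\done

\subsection{Shrinking a flexible set}
The first of the next two propositions controls the dimension, and the second
produces minimality.

\begin{proposition}\label{thin}
Let $Z$ be flexible, $\e>0$ and $n\ge1$. There is a finite set $F'\subset Y$ such
that
$$Z'=\{x\in Z\mid x_i\in F'\mbox{ or }x_j\in F'\mbox{ whenever }0<|i-j|\le n\}$$
is a flexible $\e$-core of $Z$.
\end{proposition}
\proof
Finite orbits are dense in $Y$. So we can choose a finite invariant set
$F'\supset F$ and a map $q:Y\to F'$, fixing $F'$, such that each $y$ is joined to
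$q(y)$ by a path of diameter at most $\e/2$. We apply $q$ to sequences
coordinatewise. By (F2), applying $q$ at any set of sites maps $Z$ into itself
and moves in $Z$ to moves in $Z$. In particular $q$ maps $Z$ into $Z'$, and moves
in $Z$ to moves in $Z'$.

The set $Z'$ is closed and invariant, and it satisfies (F1) and (F2) with $C+n$
and $F'$. For (F3), glue in $Z$ and apply $q$ on $(a,a+C+n)$. For (F4), let
$x,y\in Z'$ agree outside $I$, and let $q'$ denote the application of $q$ on
$I^{C+n}$. Sites with coordinate outside $F'$ are free in $Z'$, so moves in $Z'$
lead from $x$ to $q'(x)$ and from $y$ to $q'(y)$. Now apply $q'$ to the moves
given by (F4) for $Z$. The results are moves in $Z'$, since all other
coordinates within distance $n$ of the moving site lie in $F'$. Thus $Z'$ is
flexible.

Put $r(x)=x$ for $x\in Z'$ and $r(x)=q(x)$ otherwise. If $x\in Z'$, sliding all
its coordinates outside $F'$ simultaneously joins $x$ to $q(x)$ by a path in $Z'$
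within $\e$ of $x$. We claim that for some $\delta>0$ and all $\delta$-close
$x,y\in Z$, the points $q(x)$ and $q(y)$ are joined by a path in $Z'$ within $\e$
of $x$. Given a continuum $K$, the closure of the union of all these paths, for
points of $K$, is then a continuum containing $r(K)$. So the claim implies that
$r$ is an $\e$-rounding.

Take $2^{-m}\le\e$. Choose $\delta$ so small that for $i\in E^C$ the points
$x_i,y_i$ are joined by a path of diameter at most $\e/2$, and cannot be distinct
points of $F'$. Then $q(x_i)$ and $q(y_i)$ are joined by a path within $\e$ of
$x_i$. If they differ, then $x_i$ or $y_i$ lies outside $F'$, and accordingly we
slide the $i$-th coordinate of $q(x)$ or of $q(y)$ along this path. Doing so one
site at a time keeps us in $Z'$. We arrive at two $F'$-valued points of $Z$ which
agree on $E^C$. To join them, apply $q$ to the moves of Lemma \ref{path} a).
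\done

\begin{proposition}\label{mark}
Let $Z$ be flexible and $\e>0$. Then $Z$ has a flexible $\e$-core $Z'$ such that
the $\sigma$-orbit of every point of $Z'$ is $\e$-dense in $Z$.
\end{proposition}
\proof
Take $2^{-m}\le\e$ and enlarge $F$ so that it is $\e$-dense in $Y$. By (F2),
every point of $Z$ is coordinatewise within $\e$ of an $F$-valued point of $Z$.
Only finitely many words of length $2m+1$ over $F$ occur in $Z$. By (F3) and
(F2), they are all contained in one word $W$ over $F$ which occurs in $Z$. Since
$\G$ permutes them, they are also contained in $\gamma W$ for every
$\gamma\in\G$.

Let $\ell$ be the length of $W$. Call $a$ a {\it mark} of $x$ if
$x_{a+1}\cdots x_{a+\ell}$ lies in the finite set $\G W$. Put
$L=200(m+\ell+C)$ and
$$Z'=\{x\in Z\mid\mbox{every interval of length $L$ contains a mark of }x\}.$$
Define $Z''\subset Z'$ in the same way with $L/5$ in place of $L$. Both sets are
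closed and invariant. The assertion about orbits is clear, and $Z'$ satisfies
(F1) and (F2) with $4L$ and $F$.

\medskip
{\it Inserting marks.} Let $x\in Z$ and $a\in\Z$. Two applications of (F3) give a
point with a mark at $a$ which equals $x$ outside $[a-C,a+\ell+C]$. By (F4) it
is reached from $x$ by moves in $[a-2C,a+\ell+2C]$. Inserting marks at all sites
of $L/10+(L/5)\Z$, we see that every point of $Z$ agrees on $E^C$ with a point of
$Z''$. In particular $Z'$ is non-empty.

Let $a<b$ be consecutive marks of $x\in Z'$. We call $[a,b]$ a {\it gap}, and say
that it is {\it long} if $b-a>L/5$. In a long gap there is room to insert a mark
by moves in $(a+L/20,\,b-L/20)\setminus E^C$. These moves destroy no mark of $x$,
so they are moves in $Z'$. After finitely many such insertions no long gap
remains in $[a,b]$. We call this {\it filling} the gap. Filling all gaps in turn
joins $x$ to a point of $Z''$ by a path in $Z'$ which is constant on $E^C$.

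\medskip
{\it Property} (F3). Let $x,y\in Z'$ and $a\in\Z$. Fill the gaps of $x$ contained
in $[a,\infty)$ and the gaps of $y$ contained in $(-\infty,a+4L]$. Glue the
results at $a+2L$, using (F3) for $Z$. The nearest surviving marks on the two
sides are at most $2L/5+\ell+C\le L$ apart. So the new point lies in $Z'$. It
equals $x$ on $(-\infty,a]$ and $y$ on $[a+4L,\infty)$.

\medskip
{\it Property} (F4). Let $x,y\in Z'$ agree outside $I$. They have common marks
$a<b$ in $I^{2L}$ such that $I\subset(a+L/20,\,b-L/20)$. Fill all gaps of $x$ and
of $y$ in $[a,b]$. The results $x^*,y^*$ still agree outside
$(a+L/20,\,b-L/20)$. Sweep from $x^*$ to $y^*$. All the intervals $J_t$ lie in
$(a+\ell,b)$. Hence each point of the sweep keeps the marks $a$, $b$ and all
marks outside $[a,b]$. Its consecutive marks in $[a,b]$ are at most
$2L/5+\ell+3C\le L$ apart. The sweep therefore consists of moves in $Z'$, and
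$Z'$ is flexible.

\medskip
{\it The rounding.} Choose $r:Z\to Z'$ fixing $Z'$ and preserving the coordinates
in $E^C$. We check the hypothesis of Lemma \ref{fibre} with $Q=Z'$. Let
$x,y\in Z'$ agree on $E^C$. After filling we may assume $x,y\in Z''$. Let $z$ be
a point of the path in Lemma \ref{path} a). Every interval of length $L$ has a
subinterval of length at least $(L-3C)/3\ge L/5+\ell$ on which $z$ agrees with
$x$ or with $y$. This subinterval contains a mark of $z$. So the path lies in
$Z'$, as required.
\done

\subsection{Proof of Theorem A}
We construct flexible sets $\Omega=Z_1\supset Z_2\supset\cdots$, none of them a
singleton. Given $Z_k$, Corollary \ref{two} provides $1/k$-roundings into two
closed subsets at distance $\delta_k>0$. Put
$$\e_k=2^{-k-2}\min(\delta_1,\ldots,\delta_k).$$
Apply Proposition \ref{mark} and then Proposition \ref{thin} with $n=2k$, both
with $\e=\e_k/2$. This gives a flexible $\e_k$-core $Z_{k+1}$ of $Z_k$. It is not
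a singleton, since $\Omega$ has diameter $1$ and $\e_1+\cdots+\e_k\le1/4$.

By Lemmas \ref{path} b) and \ref{limit}, the invariant set $X=\bigcap Z_k$ is a
Peano continuum with the disjoint arcs property. The action on $X$ is expansive.
Every $\sigma$-orbit in $X$ is $\e_k$-dense in $Z_k$ for all $k$, so $\sigma$ is
minimal on $X$.

The projection of $X$ to the coordinates in $[-k,k]$ lies in a finite union of
copies of $Y$. Hence $\dim X\le\dim Y$ by (P2). The points for which $0$ is free
in $Z_k$ form a decreasing sequence of compact sets, and these are non-empty by
Lemma \ref{path} c). So $0$ is free in $X$ for some $x$. Thus $X$ contains a copy
of $Y$, and $\dim X=\dim Y$.

Finally suppose that $\gamma\sigma^n$ fixes a point of $X$. It commutes with the
minimal map $\sigma$, so it fixes every point. Applying it to two points which
differ only at the site $0$ gives $n=0$. Then $\gamma$ fixes every point of $Y$,
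and so $\gamma$ is the identity.
\done

\section{Minimal actions on the Menger curve}
Theorem B needs a one-dimensional input for Theorem A. Expansive homeomorphisms
of Peano curves were studied in \cite{KTT}, but we know of no published example,
so we include a construction.

\begin{proposition}\label{curve}
There is a one-dimensional Peano continuum with an expansive homeomorphism whose
periodic points are dense.
\end{proposition}

In 4.1 we glue a full shift by the rule for double expansions in base $p$,
applied in both directions of time. Several letters share a digit, which creates
parallel edges as in the graphs of Laakso \cite{La}. In 4.2 we pass to a subshift
with locally connected image. In 4.3 we show that this image is one-dimensional
by killing the cohomology class of each small square, a device familiar from
cohomological dimension theory.

\subsection{An expansive quotient of a full shift}
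We call $0,1,2,3$ {\it labels}. Choose $p$ and non-empty sets of labels
$A_0,\ldots,A_{p-1}$ such that
\begin{itemize}
\item $A_0=A_{p-1}=\{0,1,2,3\}$, \ $A_1=A_3=A_{p-2}=\{0\}$ and
$A_2=A_4=A_6=\{1,2,3\}$;
\item $A_{j-1}\cap A_j=\emptyset$ for $2\le j\le p-2$;
\item each two-element set of labels equals $A_{j-1}\cup A_j$ for at least eight
$j$.
\end{itemize}
For this it suffices to put $A_5=A_7=\{0\}$ and to continue with a suitable long
sequence of singletons.

The alphabet $\A$ contains the pairs $(j,c)$ with $c\in A_j$. Write $b_c=(0,c)$
and $t_c=(p-1,c)$, and let $\T$ be the set of these eight letters. The remaining
letters of $\A$ form a disjoint copy $\bar\T$ of $\T$. Let $a\mapsto\bar a$ be
the involution which exchanges $\T$ with $\bar\T$ and fixes the other letters.
The {\it mirror image} of a word or sequence is obtained by reversing it and
applying this involution.

Define $\theta:\T\to\T$ by
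$$t_1\mapsto t_2\mapsto t_3\mapsto t_1,\quad
b_1\mapsto b_2\mapsto b_3\mapsto b_1,\quad t_0\mapsto b_1,\quad b_0\mapsto t_1.$$
Choose an injection $\nu:\T\to\{2,\ldots,p-2\}$ such that
$A_{\nu(t)-1}\cup A_{\nu(t)}$ contains neither the label of $t$ nor that of
$\theta(t)$. For $1\le j\le p-1$ let $V_j\subset\A\times\T$ consist of the pairs
$$((j-1,c),t_c)\ \ (c\in A_{j-1}),\qquad((j,c),b_c)\ \ (c\in A_j),\qquad
(\bar t,\theta(t))\ \ (\nu(t)=j).$$
The sets $V_j$ are disjoint. Let $\tau(a)$ be the set of all $t$ with
$(a,t)\in\bigcup V_j$. Explicitly,
$$\tau(b_c)=\{t_c\},\qquad\tau(t_c)=\{b_c\},\qquad\tau(\bar t)=\{\theta(t)\},$$
and $\tau(j,c)=\{b_c,t_c\}$ for $0<j<p-1$. In particular $a\notin\tau(a)$. Our
choices ensure the following.

\smallskip\noindent
(V1) If $(a,t),(a',t')$ are distinct elements of $V_j$, then $a\ne a'$,
$t\ne t'$ and $\tau(\bar a)\cap\tau(\bar a')=\emptyset$.

\smallskip\noindent
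(V2) There are no $s,t\in\T$ with $t\in\tau(\bar s)$ and $s\in\tau(\bar t)$.

\smallskip
For $2\le j\le p-2$, (V1) follows from the disjointness of $A_{j-1}$ and $A_j$
and the choice of $\nu$. For $j=1$ and $j=p-1$ it holds because $\theta$ is
injective on the $b_c$ and on the $t_c$, and takes no value with label $0$.
Property (V2) says that $\theta^2$ has no fixed point.

A sequence $x\in\A^{\Z}$ has a {\it right pivot} at $i$, of {\it type} $j$, if
$x_{i+1}=x_{i+2}=\cdots=t$ and $(x_i,t)\in V_j$. There is at most one such $i$.
Two sequences are {\it right related} if they are equal, or both are constant
with values in $\T$, or they have right pivots of the same type at the same site
and agree to the left of it. This is a closed equivalence relation. Left pivots
and the left relation are defined by taking mirror images. Let $\sim$ be the
equivalence relation generated by both, and let $\pi$ be the quotient map.

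Suppose $z$ has a left pivot at $i$ and a right pivot at $i'$. Since $\T$ and
$\bar\T$ are disjoint, $i\le i'+1$, and (V2) excludes $i=i'+1$. If $i<i'$, the
left and right changes can be made independently. If $i=i'$, then by (V1) no
other sequence right related to $z$ has a left pivot, and the same holds with
left and right exchanged. The class of $z$ is then the union of its left and
right classes.

Thus equivalent sequences differ by one left and one right change, in some order.
So $\sim$ is closed, with finite classes, and $\pi(\A^{\Z})$ is compact and
metrizable. Moreover, if $x\sim y$ there are $i\le i'$ in $\Z\cup\{\pm\infty\}$
with the following properties.

\smallskip\noindent
(R1) On $(-\infty,i)$ the two sequences are constant, with distinct values in
$\bar\T$. On $(i,i')$ they agree. On $(i',\infty)$ they are constant, with
distinct values in $\T$.

\smallskip\noindent
(R2) If $i<i'<\infty$, then $x_{i'}\ne y_{i'}$, and $x,y$ have right pivots of
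the same type at $i'$. The mirror statement holds for $i$.

\begin{lemma}\label{exp}
The shift induces an expansive homeomorphism $h$ of $\pi(\A^{\Z})$.
\end{lemma}
\proof
Following Fried \cite{Fr}, we show that $\sim$ is of finite type. Suppose that on
every interval of length $19$ the pair $(x,y)$ agrees with some equivalent pair.
We claim that $x\sim y$.

Call a site {\it right split} if $x$ and $y$ take distinct values in $\T$ there,
and {\it left split} if they take distinct values in $\bar\T$. By (R1) the next
two statements hold for equivalent pairs. They are local, so they hold for
$(x,y)$. First, after three consecutive right split sites both sequences repeat
their last letter, and the mirror statement holds too. Second, every site of
disagreement is followed by three right split sites or preceded by three left
split sites.

Let $r$ be the infimum of the sites of disagreement of the former kind, and $l$
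the supremum of those of the latter kind. If $r=-\infty$ or $l=\infty$, both
sequences are constant and $x\sim y$. Otherwise the pair is right split on
$(r,\infty)$ and constant on $[r+3,\infty)$, and symmetrically on the left. Hence
$l\le r+1$. Also $x=y$ on $(l,r)$.

If $r-l\le8$, an equivalent pair which agrees with $(x,y)$ on $[l-5,r+5]$ agrees
with it everywhere, by the first statement. Suppose $r-l>8$. If $r$ is finite,
take an equivalent pair which agrees with $(x,y)$ on $[r-4,r+5]$. For that pair
(R1) and (R2) force $i<i'=r$. So $x$ and $y$ have right pivots of the same type
at $r$. Likewise they have left pivots of the same type at $l$, if $l$ is finite.
Again $x\sim y$, which proves the claim.

The pairs which agree on $[-9,9]$ with no equivalent pair form a compact set. Its
image under $\pi\times\pi$ misses the diagonal, so on it the distance between
$\pi(x)$ and $\pi(y)$ is at least some $\e>0$. By the claim, every inequivalent
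pair has a shift in this set.
\done

\subsection{A locally connected subsystem}
Let $j,j'\in\{2,4,6\}$ and $c,c'\in\{1,2,3\}$. We say that the ordered pair of
letters $(j,c),(j',c')$ is {\it compatible} if
$$\begin{array}{ll}
\mbox{exactly one of $c,c'$ equals $1$}&\mbox{when }(j,j')=(4,4),\\
c'\equiv c+1\pmod 3&\mbox{when }(j,j')=(4,6),\\
c\equiv c'+1\pmod 3&\mbox{when }(j,j')=(6,4),\\
c=c'&\mbox{in all other cases.}
\end{array}$$
For any $j,c,j'$ there is a compatible $c'$. These rules are a variant of the
locally consistent but globally inconsistent constraints of Popescu and Rohrlich
\cite{PR}.

Put $\alpha=(1,0)$ and $\beta=(3,0)$. We forbid all words
$$(j,c)\ \alpha^k\,\beta\ w\ \beta\,\alpha^k\ (j',c'),\qquad k\ge1,\ w\in\A^{2k},$$
in which $j,j'\in\{2,4,6\}$ and the two end letters are not compatible. This list
is invariant under taking mirror images. A word is {\it allowed} if it has no
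forbidden subword. Let $\Sigma\subset\A^{\Z}$ be the resulting subshift, and put
$Y=\pi(\Sigma)$.

\begin{lemma}\label{peano}
$Y$ is a non-degenerate Peano continuum in which the periodic points of $h$ are
dense.
\end{lemma}
\proof
For an allowed word $v$ placed on an interval, let $Y_v$ be the image of the
corresponding cylinder of $\Sigma$. Call a finite family of sets {\it linked} if
its intersection graph is connected. We show that the sets $Y_{va}$, with $va$
allowed, are linked.

If $va$ is allowed and $(a,t)\in V_j$, then
$\cdots\alpha\alpha\,v\,a\,tt\cdots$ lies in $\Sigma$, because no forbidden word
begins with $\alpha$ or ends with $t$. For fixed $j$ these sequences are right
related, so the corresponding sets $Y_{va}$ have a common point. Every letter
occurs as a first coordinate in some $V_j$. For $1\le j\le p-2$, the letter
$(j,c)$ occurs in both $V_j$ and $V_{j+1}$.

It remains to see that for each such $j$ some $v\,(j,c)$ is allowed. Only
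$j\in\{2,4,6\}$ matters. For a forbidden suffix of $v\,(j,c)$, the number $k$ is
the number of letters $\alpha$ at the end of $v$. So the first letter of this
suffix does not depend on $c$, and we choose $c$ to be compatible with it.

The same holds for extensions to the left. Replacing each member of a linked
family by a linked family with the same union gives a linked family. Hence $Y_v$
is the union of a linked family of arbitrarily small sets. Being compact, it is
connected. This includes the case of the empty word, so $Y$ is Peano by (P1). It
is non-degenerate, since $\Sigma$ is infinite and the classes of $\sim$ are
finite.

Finally let $v$ be allowed, and repeat the word $v\,t_0^M$ periodically, where
$M>4|v|+4$. A forbidden subword would have $k\le|v|$ and length $4k+4<M$. Both
its ends would lie in the same copy of $v$, which is impossible. So periodic
points are dense in $\Sigma$, and therefore in $Y$.
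\done

\subsection{The dimension}
On $\A^{\N}$ write $u\approx u'$ if $u=u'$, or if $u=v\,a\,t^\infty$ and
$u'=v\,a'\,t'^\infty$ with $(a,t)$ and $(a',t')$ in the same $V_j$. This is an
equivalence relation. Define a continuous map $\phi:\A^{\N}\to[0,1]$ by
$$\phi((j,c)\,u)=\frac{j+\phi(u)}{p},\qquad
\phi(\bar t\,u)=\frac{\nu(t)}{p}\quad(t\in\T).$$
Then $\phi(b_c^\infty)=0$, $\phi(t_c^\infty)=1$, and $\phi(a\,t^\infty)=j/p$ for
$(a,t)\in V_j$. So $\phi$ is constant on the classes of $\approx$.

Fix $k\ge1$. For $j=2,4,6$, the sequences beginning with $\beta\alpha^k(j,c)$ are
mapped by $\phi$ onto an interval $I_j$ of length $p^{-k-2}$, which does not
depend on $c$. No other sequences are mapped into the interior of $I_j$. These
three intervals are disjoint and lie in $(0,1)$.

Let $\Theta$ be the graph obtained from $[0,1]$ by replacing each $I_j$ by three
parallel edges $e_{j,1},e_{j,2},e_{j,3}$. Lift $\phi$ to a continuous map
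$\psi:\A^{\N}\to\Theta$ by sending the sequences which begin with
$\beta\alpha^k(j,c)$ into $e_{j,c}$. If $u\approx u'$ and they differ within the
first $k+2$ letters, then $\phi(u)$ is a multiple of $p^{-k-2}$, and it has only
one lift. So $\psi$ too is constant on classes.

Let $P$ be obtained from $\Theta\times\Theta$ by deleting the open squares
$e_{j,c}\times e_{j',c'}$ for which $(j,c),(j',c')$ is not compatible. Let
$P_0\subset P$ be the part lying over $\partial[0,1]^2$.

\begin{lemma}\label{square}
The projection $P_0\to\partial[0,1]^2$ extends to a continuous map
$\kappa:P\to\partial[0,1]^2$.
\end{lemma}
\proof
The target is a circle. So the only obstruction is the class
$\omega\in H^2(P,P_0;\Z)$ pulled back from the generator of
$H^2([0,1]^2,\partial[0,1]^2;\Z)$. The ends of the $I_j$ cut $[0,1]$ into seven
intervals. Orient all edges of $\Theta$ from left to right. Let $[e\times e']$ be
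the class of the cochain dual to the square $e\times e'$, taken to be zero if
this square was deleted. For any two of the seven intervals $I,I'$, the class
$\omega$ is the sum of the $[e\times e']$ with $e$ over $I$ and $e'$ over $I'$.

Taking the coboundary of the $1$-cell $e\times v$, for an interior vertex $v$ of
$\Theta$, we see that
$$\lambda(e)=\sum_{e'\ {\rm over}\ I'}[e\times e']$$
does not depend on $I'$. In the same way
$\mu(e')=\sum_{e\ {\rm over}\ I}[e\times e']$ does not depend on $I$.

When $j=2$ or $j'=2$, compatibility means $c=c'$, so
$\lambda(e_{j,c})=\mu(e_{j',c})$. Hence all the classes $\lambda(e_{j,c})$ and
$\mu(e_{j,c})$ with a given $c$ have a common value $z_c$. The rule for $(4,6)$
gives $z_1=z_2=z_3$. The rule for $(4,4)$ gives
$$z_1=[e_{4,1}\times e_{4,2}]+[e_{4,1}\times e_{4,3}]=z_2+z_3.$$
Therefore every $z_c$ is zero, and $\omega=z_1+z_2+z_3=0$.
\done

\begin{lemma}\label{dim}
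$\dim Y\le1$.
\end{lemma}
\proof
For $x\in\A^{\Z}$ put $x^+=(x_1,x_2,\ldots)$ and
$x^-=(\bar x_0,\bar x_{-1},\ldots)$, the bars being applied to single letters.
Let $U$ be the open set of $x\in\Sigma$ for which neither $x^+$ nor $x^-$ is
constant with value in $\T$. A point of $\Sigma$ with no shift in $U$ is constant
or consists of two constant tails and at most one further letter. There are only
countably many such points. By (P2) it suffices to show that $\dim\pi(K)\le1$ for
every compact $K\subset U$. On $U$, right pivots occur only at sites $i\ge1$ and
left pivots only at sites $i\le0$. So for $x,y\in U$ we have $x\sim y$ if and
only if $x^-\approx y^-$ and $x^+\approx y^+$.

Fix $k$. Form a graph $R$ from the intervals $\{w\}\times[0,1]$, $w\in\A^k$, by
identifying $(w,\phi(u))$ with $(w',\phi(u'))$ whenever $wu\approx w'u'$ and
$w\ne w'$. In this situation $u=t^\infty$, where $t\in\T$ lies in
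$\tau(a)\cup\{a\}$ and $a$ is the last letter of $w$. So only endpoints are
identified. The set $\tau(a)\cup\{a\}$ contains at most one $b_c$ and at most one
$t_c$, so the endpoint determines $u$. Since $\approx$ is transitive, we obtain:

\smallskip\noindent
$(*)$ if the edges of $w$ and $w'$ meet in $R$, then $wu\approx w'u'$ for some
$u,u'$.

\smallskip
For $x\in K$ write $x^\pm=w^\pm u^\pm$ with $w^\pm\in\A^k$. Since $x$ contains no
forbidden word, $(\psi(u^-),\psi(u^+))$ lies in $P$. Let $(s^-,s^+)$ be its image
under $\kappa$, and put
$$g(x)=\big((w^-,s^-),(w^+,s^+)\big).$$
This is a continuous map from $K$ to the $1$-skeleton of $R\times R$.

Let $x,y\in K$ be equivalent. If they have the same words $w^\pm$, then
$g(x)=g(y)$ because $\psi$ is constant on classes. If not, then for both
sequences $(\psi(u^-),\psi(u^+))$ lies in $P_0$. Hence $s^\pm=\phi(u^\pm)$ for
both, and $g(x)=g(y)$ by the definition of $R$. So $g$ induces a continuous map
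from $\pi(K)$ to a graph.

If $g(x)=g(y)$, then by $(*)$ there are equivalent sequences in $\A^{\Z}$ which
agree on $[-k+1,k]$ with $x$ and with $y$ respectively. As $\pi$ is uniformly
continuous, the fibres of the induced map become uniformly small as
$k\to\infty$. The lemma follows from (P2).
\done

Lemmas \ref{exp}, \ref{peano} and \ref{dim} together prove Proposition
\ref{curve}.

\subsection{Proof of Theorem B}
An expansive homeomorphism of an infinite compact space has infinite order, so it
generates a faithful $\Z$-action. Apply Theorem A to the homeomorphism of
Proposition \ref{curve}. We obtain a free minimal expansive $\Z^2$-action on a
one-dimensional Peano continuum with the disjoint arcs property. By (P3) this
continuum is the Menger curve. For $n\ge2$, apply Theorem A to a hyperbolic
automorphism of the $n$-torus.
\done

\begin{corollary}
For a finitely generated nilpotent group $G$ the following are equivalent.

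\smallskip\noindent
a) $G$ acts minimally and expansively on the Menger curve.\\
b) $G$ acts minimally and expansively on some non-degenerate continuum.\\
c) $G$ is not virtually cyclic.
\end{corollary}
\proof
If c) holds, $G$ maps onto $\Z^2$, and Theorem B gives a). Clearly a) implies b).
Suppose b) holds and $G$ has a normal cyclic subgroup $H$ of finite index. Then
$H$ acts expansively, and the continuum is a finite disjoint union of minimal
sets of $H$. By connectedness $H$ acts minimally. This contradicts Ma\~n\'e's
theorem \cite{Ma2}.
\done

\section{Smooth actions on manifolds}
We need two results from smooth ergodic theory. Let $\Z^k$ act by $C^2$
diffeomorphisms $f_a$ on a closed Riemannian manifold, with an ergodic invariant
probability measure $\mu$. Then there are finitely many linear functionals
$\chi_i$ and a measurable splitting $\bigoplus E_i$ of the tangent bundle such
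that
$$\log\|Df_a\,v\|=\chi_i(a)+o(|a|)$$
for almost every $x$ and every non-zero $v\in E_i(x)$ (\cite{BRW}, Theorem 2.4).
Secondly, a $C^2$ diffeomorphism of a closed manifold which has an ergodic
invariant measure with no zero Lyapunov exponent has a hyperbolic periodic point
(\cite{Katok}, Main Lemma).

\bigskip\noindent
{\bf Proof of Theorem C.} Let $\G$ be the acting group. We first reduce to
finitely many of its elements by a compactness argument, as was done for a single
diffeomorphism in \cite{Ma1} and for linear actions in \cite{Bh}, Lemma 3.1. The
sets
$$\{v\mid\|v\|=1,\ \|D\gamma\,v\|\le3\},\qquad\gamma\in\G,$$
are compact and have empty intersection. Hence there are
$\gamma_1,\ldots,\gamma_k$ such that each non-zero tangent vector is stretched by
a factor greater than $3$ by one of them. The distance between any two
sufficiently close points is then at least doubled by one of the $\gamma_i$. So
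the action is expansive.

Let $\Z^k$ act through $\gamma_1,\ldots,\gamma_k$, and choose an ergodic
invariant measure $\mu$. For each $v\ne0$ and each $n$ there is a sum $a$ of $n$
standard basis vectors with $\|Df_a\,v\|\ge3^n\|v\|$. So no $\chi_i$ is zero.
Choose $a\in\Z^k$ outside all their kernels. Almost every ergodic component of
$\mu$ under $f_a$ has no zero exponent. Therefore some power $g$ of $f_a$ has a
hyperbolic fixed point $x$.

Since $\G$ commutes with $g$, every point of $\G x$ is fixed by $g$, and $Dg$ has
the same characteristic polynomial there as at $x$. By continuity this holds on
the closure of $\G x$. That closure is compact and consists of isolated fixed
points of $g$, so it is finite.
\done

\example
Theorem C does not extend to polycyclic groups. A hyperbolic automorphism of the
$2$-torus and a minimal translation generate a polycyclic group. It acts
minimally, and every non-zero tangent vector has an unbounded orbit.

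\end{document}
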